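\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\O{\mathcal O}
\def\eps{\varepsilon}
\def\cC{\mathcal C}
\def\bE{\mathbf E}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title[Resonance widths for Helmholtz resonators]{Sharp asymptotics and lower bounds of the resonance widths for Helmholtz resonators with a curved neck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Dirichlet Helmholtz resonators in any dimension, with a neck that may be curved, twisted and of variable section. We compute the leading term of the width of the resonances, constant included. Outside a bounded obstacle, we also prove an exponential lower bound with no assumption on the eigenvalue of the cavity or on its nodal set. For simple eigenvalues in the plane, we find the optimal form of this bound.
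\end{abstract}

\maketitle

\section{Introduction}

A Helmholtz resonator is a chamber that communicates with the outside through a narrow neck. It rings at frequencies close to those of the sealed chamber, and the sound dies out slowly because little energy gets through the neck.

In the model considered here, these vibrations correspond to resonances $\rho$ of the Dirichlet Laplacian on the union of the chamber, the neck and the exterior. The width $|\im\rho|$ measures their rate of decay. When the thickness $\eps$ of the neck tends to $0$, some resonances approach the eigenvalues of the chamber \cite{Be,HM}, and their widths are exponentially small \cite{HM}.

Lower bounds are harder. For a planar resonator whose neck has length $L$ and width $2\eps$ and opens into a half-strip, Martinez and N\'ed\'elec \cite{MN1} proved that $|\im\rho|\ge\eps^{N_0}e^{-\pi L/\eps}$ for $N_0>10$. They treated other exteriors in \cite{MN2}. Duyckaerts, Grigis and Martinez then showed, in any dimension, that
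\be\label{DGM}
\lim_{\eps\to0}\eps\ln|\im\rho|=-2\alpha_1L,
\ee
where $\alpha_1^2$ is the first Dirichlet eigenvalue of the section of the neck. This is done in \cite{DGM1} for the ground state, and in \cite{DGM2} for simple eigenvalues whose nodal set stays away from the neck. In all these works the neck is a straight cylinder.

We replace (\ref{DGM}) by an asymptotic equivalent, valid for general smooth necks. In the setting of \cite{MN1}, it shows that the exact power of $\eps$ is $4$. We then drop the assumptions on the multiplicity and on the nodal set. As far as we know, no lower bound was available without them.

Several of our tools have a history. Blow-up limits at the ends of a straight tube, combined with a control of the decay rate along it, are used in \cite{FT,AFT} for a self-adjoint problem in two half-spaces, and \cite{AFT} finds the exact size of the transmitted eigenfunction. See also \cite{BHM} for lower bounds on the interaction between two cavities. Our upper bound in the neck is a Saint-Venant estimate \cite{To}, and our lower bound is in the spirit of the growth lemma of \cite{Si}. Formal WKB solutions in slender tubes appear in \cite{GK}. The different problem of a hole in a wall of zero thickness, where the widths are not exponentially small, is studied in \cite{YZ}.

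\section{Geometrical description and results}

Let $n\ge2$. The cavity $\cC\subset\R^n$ is a bounded connected open set with $C^\infty$ boundary. The exterior $\bE$ satisfies $\overline\cC\cap\overline\bE=\emptyset$, and is of one of two types:
\begin{itemize}
\item[\bf(E1)] a connected open set with $C^\infty$ boundary and bounded complement;
\item[\bf(E2)] a half-strip $(a,+\infty)\times(-1,1)$, with $n=2$.
\end{itemize}

The axis of the neck is a smooth embedded arc $\gamma$, parametrized by arc length $s\in[-\ell,L+\ell]$. It lies in $\cC$ for $s<0$, in $\bE$ for $s>L$, and outside $\overline\cC\cup\overline\bE$ for $0<s<L$. It crosses $\partial\cC$ and $\partial\bE$ transversally at $M_0=\gamma(0)$ and $M_L=\gamma(L)$, with $M_L=(a,0)$ in case (E2). We choose an orthonormal normal frame $(\mathbf n_i)_{1\le i<n}$ such that $\mathbf n_i'=-\kappa_i\gamma'$, and we set $\kappa=(\kappa_i)$.

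The sections are $D(s)=\Phi_s(D)$, where $D\subset\R^{n-1}$ is a smooth bounded connected open set and $(\Phi_s)$ is a smooth family of diffeomorphisms of $\R^{n-1}$. The resonator is
$$
\Omega=\cC\cup\bE\cup\Big\{\gamma(s)+\eps\sum_i y_i\mathbf n_i(s)\,;\ -\ell<s<L+\ell,\ y\in D(s)\Big\}.
$$

Let $P_\cC$ and $P_\bE$ be the Dirichlet Laplacians on $\cC$ and $\bE$, and let $\lambda_0$ be an eigenvalue of $P_\cC$, with eigenspace $\mathcal N$. In case (E2) we assume, as in \cite{MN1}, that $\lambda_0>\pi^2/4$ and $\lambda_0\ne(k\pi/2)^2$ for all integers $k$.

The resolvent $R_\bE(z)=(P_\bE-z)^{-1}$, acting on compactly supported functions, extends holomorphically from $\im z>0$ to a small closed disc $\mathcal D$ centered at $\lambda_0$. This follows from Rellich's theorem in case (E1), and from separation of variables in case (E2). A function is \emph{outgoing} if it equals $R_\bE(z)f$ outside a compact set, for some compactly supported $f$. A number $\rho\in\mathcal D$ is a \emph{resonance} if $-\Delta u=\rho u$ has a non-zero outgoing solution $u\in H^1_{\rm loc}(\overline\Omega)$ vanishing on $\partial\Omega$. This agrees with the definition by complex distortion (see \cite[Chapter 4]{DZ}). We will see that, for small $\eps$, the disc $\mathcal D$ contains at least one and at most $\dim\mathcal N$ resonances, and that they tend to $\lambda_0$.

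Our formula involves the neck, its two junctions, and the exterior.

\smallskip\noindent\emph{The neck.} Let $\alpha_1(s)^2<\alpha_2(s)^2\le\cdots$ be the Dirichlet eigenvalues of $D(s)$, with $\alpha_k>0$. Let $\psi_k(s,\cdot)$ be real orthonormal eigenfunctions, with $\psi_1>0$. We set
$$
S=\int_0^L\alpha_1(s)\,ds,\qquad B=\int_0^L\alpha_1(s)\int_{D(s)}(\kappa(s)\cdot y)\,\psi_1(s,y)^2\,dy\,ds .
$$

\noindent\emph{The junctions.} For $j\in\{0,L\}$, write $X=(x-M_j)/\eps$ as $(t,y)$ in the frame $(\gamma'(0),\mathbf n_i(0))$ if $j=0$, and $(-\gamma'(L),\mathbf n_i(L))$ if $j=L$. In these coordinates $\cC$, respectively $\bE$, tends to a half-space $H_j$. We set
$$
\omega_j=H_j\cup(\R\times D(j)),\qquad\Sigma_j=\omega_j\cap\partial H_j .
$$
Let $\Psi_j$ be the harmonic function in $\omega_j$ that vanishes on $\partial\omega_j$, has finite Dirichlet integral in $H_j$, and equals $(2\alpha_1(j))^{-1/2}e^{\alpha_1(j)t}\psi_1(j,y)+o(1)$ as $t\to+\infty$ in the cylinder. It is positive (Lemma \ref{junction}).

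\smallskip\noindent\emph{The exterior.} Let $\sigma$ be the flux radiated by the outgoing solution of $-\Delta K=\lambda_0K$ in $\bE$ whose boundary value is the Dirac mass at $M_L$. We show in Section \ref{sext} that $\sigma>0$, so that
$$
A:=\sigma\,e^{2B}\Big(\int_{\Sigma_L}\Psi_L\Big)^2>0 .
$$

Let $\nu$ be the unit normal pointing into $\cC\cup\bE$. We parametrize the boundary near $M_j$ as a graph over its tangent plane $\partial H_j$. A non-zero $\varphi\in\mathcal N$ cannot vanish to infinite order at a boundary point (apply \cite{AE} to the harmonic function $e^{\sqrt{\lambda_0}x_{n+1}}\varphi$). Its Taylor series at $M_0$ is determined by that of $\partial_\nu\varphi|_{\partial\cC}$, so the latter is not zero.

When $\lambda_0$ is simple, we denote by $u_0$ a real normalized eigenfunction, by $\rho(\eps)$ the resonance, and by $p$ the first non-zero homogeneous term of the Taylor series of $\partial_\nu u_0|_{\partial\cC}$ at $M_0$. We call $m-1$ its degree. Thus $m=1$ means $\nabla u_0(M_0)\neq0$, and then $p=\pm|\nabla u_0(M_0)|$. By Hopf's lemma, this is the case under the nodal assumptions of \cite{MN1,DGM1,DGM2}.

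\begin{theorem}\label{th1}
Assume that $\lambda_0$ is simple. Then, as $\eps\to0_+$,
$$
\im\rho(\eps)=-\Big(A\Big(\int_{\Sigma_0}p\,\Psi_0\Big)^2+o(1)\Big)\,\eps^{2(n+m-1)}e^{-2S/\eps}.
$$
The integral is non-zero if $m=1$, and also if $n=2$ and $m$ is odd.
\end{theorem}

\begin{remark}\label{remMN}
For the resonator of \cite{MN1}, with a neck transversal to $\partial\cC$, the width is thus equivalent to a positive multiple of $\eps^4e^{-\pi L/\eps}$. If the neck is perpendicular to $\partial\cC$, Appendix \ref{appA} gives
$$
\im\rho(\eps)\sim-\frac{256}{\pi^2e^4}\,|\nabla u_0(0)|^2\sum_{\substack{k\ge1\ {\rm odd}\\ k\pi/2<\sqrt{\lambda_0}}}\sqrt{\lambda_0-\frac{k^2\pi^2}4}\ \ \eps^4e^{-\pi L/\eps}.
$$
\end{remark}

\begin{theorem}\label{th2}
Let $u_1,\dots,u_d$ be an orthonormal basis of $\mathcal N$, and assume that $\Lambda:=\sum_i|\nabla u_i(M_0)|^2>0$. Then one resonance in $\mathcal D$ satisfies
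$$
\im\rho\sim-A\Lambda\Big(\int_{\Sigma_0}\Psi_0\Big)^2\eps^{2n}e^{-2S/\eps},
$$
and any other one has width $o(\eps^{2n}e^{-2S/\eps})$.
\end{theorem}

The next result makes no assumption on $\lambda_0$.

\begin{theorem}\label{th3}
In case {\rm(E1)}, there is $C>0$ such that, for small $\eps$, every resonance $\rho\in\mathcal D$ satisfies $|\im\rho|\ge e^{-C/\eps}$.
\end{theorem}

\begin{theorem}\label{th4}
In case {\rm(E1)}, assume that $n=2$ and that $\lambda_0$ is simple. Then there is $C>0$ such that, for small $\eps$,
$$
C^{-1}\eps^{2m+4}e^{-4S/\eps}\le|\im\rho(\eps)|\le C\eps^{2m+2}e^{-2S/\eps}.
$$
If the resonator is symmetric about a line containing $\gamma$ and $u_0$ is odd under this symmetry, then $|\im\rho(\eps)|\le C\eps^{2m+4}e^{-4S/\eps}$.
\end{theorem}

\begin{remark}\label{remopt}
Both bounds of Theorem \ref{th4} are therefore attained, and (\ref{DGM}) fails in general without the nodal assumption. Theorem \ref{th3} is false in case {\rm(E2)}, and for $n\ge3$ its constant cannot in general be chosen independently of $\lambda_0$ (see Section \ref{send}). When the integral in Theorem \ref{th1} vanishes, we obtain bounds only, and not an equivalent.
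\end{remark}

The proofs proceed in four steps.
\begin{itemize}
\item We express the width in terms of the trace of the resonant state on the outer aperture.
\item We identify the limits of this state at the two junctions, at scale $\eps$.
\item We connect these limits by an almost conserved Wronskian.
\item We bound the decay rate along the neck, using gaps in the spectrum of the sections.
\end{itemize}

\section{Properties of the resonant state}

From now on $\eps$ is small, and $c,C$ denote positive constants independent of $\eps$. We set $\mathcal T=\Omega\setminus(\cC\cup\bE)$. The apertures are $\Gamma_0=\Omega\cap\partial\cC$ and $\Gamma_L=\Omega\cap\partial\bE$, and $\Gamma=\Gamma_0\cup\Gamma_L$. The symbol $\|\cdot\|_\Gamma$ stands for the $L^2$ norm on $\Gamma$, and similarly for $\Gamma_j$.

Fix a small $r>0$, and set
$$
U=(\cC\cap\{|x-M_0|<r\})\cup(\bE\cap\{|x-M_L|<r\}),\qquad Q=U\cup\mathcal T .
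$$
For $r$ small enough, $z\in\mathcal D$ and $f\in H^1_0(Q)$, we have
\be\label{poinc}
2|z|\,\|f\|^2_{L^2}\le\|\nabla f\|^2_{L^2},\qquad\|f\|_\Gamma^2\le C\eps\|\nabla f\|_{L^2}^2 .
\ee
The first estimate is the Poincar\'e inequality on the discs of radius $r$ normal to $\gamma$. The second follows by scaling from the trace and Poincar\'e inequalities in $U\cap\{|x-M_j|<C\eps\}$, since $f$ vanishes on the wall around $\Gamma_j$. Hence, for $g\in L^2(\Gamma)$, the equation $(-\Delta-z)w=g\,\delta_\Gamma$ has a unique solution $w=G(z)g\in H^1_0(Q)$, and
\be\label{G}
\|\nabla w\|_{L^2}\le C\eps^{1/2}\|g\|_\Gamma,\qquad\|w\|_\Gamma\le C\eps\|g\|_\Gamma .
\ee

Let $\chi$ equal $1$ on $\mathcal T$. In $\cC\cup\bE$, let it be a fixed smooth cut-off, equal to $1$ near $M_0$ and $M_L$ and supported within distance $r/2$ of them. Let $\mathcal P_z(x,\xi)$ be the Poisson kernel of $-\Delta-z$ in $U$. If $w\in H_0^1(Q)$ solves $(\Delta+z)w=0$ in $U$, then
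$$
[\Delta,\chi]w=\mathcal K(z)w:=\int_\Gamma k_z(\cdot,\xi)w(\xi)\,d\xi,\qquad k_z=[\Delta_x,\chi]\mathcal P_z .
$$
The kernel $k_z$ does not depend on $\eps$. It is holomorphic in $z$, and smooth up to the boundary for $\xi$ near $M_0$ or $M_L$.

Let $u$ be an outgoing solution at $z\in\mathcal D$. Define $w\in H^1_0(Q)$ by $w=u$ on $\mathcal T$ and $(\Delta+z)w=0$ in $U$, and set $v=u-\chi w$. Then $v$ vanishes on $\mathcal T$ and on $\partial\cC\cup\partial\bE$, and it is outgoing. Computing the jump of its normal derivative across $\Gamma$, we find
\be\label{syst}
(-\Delta-z)v=\mathcal K(z)w\ \text{ in }\cC\cup\bE,\qquad w=G(z)g,\qquad g=\partial_\nu v|_\Gamma .
\ee
Conversely, a solution of (\ref{syst}) with $v\ne0$ gives a non-zero outgoing solution $u=v+\chi w$.

Let $\Pi$ be the orthogonal projector onto $\mathcal N$, and set $\varphi=\Pi(v|_\cC)$. The operator $\mathcal R(z)=(P_\cC-z)^{-1}(1-\Pi)\oplus R_\bE(z)$ is holomorphic on $\mathcal D$. The first equation of (\ref{syst}) is equivalent to
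\be\label{syst2}
v=\varphi+\mathcal R(z)\mathcal K(z)w,\qquad(\lambda_0-z)\varphi=\Pi\mathcal K(z)w .
\ee
The operator $\mathcal A(z)=\partial_\nu\mathcal R(z)\mathcal K(z)$ does not couple the two apertures. By elliptic regularity it is uniformly bounded from $L^1(\Gamma_j)$ to $L^\infty(\Gamma_j)$, so it is $\O(\eps^{n-1})$ on $L^2(\Gamma_j)$.

By (\ref{G}), for any $\varphi\in\mathcal N$ and $z\in\mathcal D$, the equation $g=\partial_\nu\varphi+\mathcal A(z)G(z)g$ is then uniquely solved by a Neumann series. Here $\partial_\nu\varphi=0$ on $\Gamma_L$. We split the solution as $g=g_0+g_L$, with $g_j$ carried by $\Gamma_j$, and we set
$$
w=G(z)g,\qquad w_0=G(z)g_0,\qquad h=w|_{\Gamma_L}.
$$
Since $g_L=\mathcal A(z)h$, we have
\be\label{approx}
\|g-\partial_\nu\varphi\|_\Gamma\le C\eps^n\|\partial_\nu\varphi\|_\Gamma,\qquad\|w-w_0\|_\Gamma\le C\eps^n\|h\|_{\Gamma_L}.
\ee
Moreover $\|w\|_{L^1(\Gamma)}\le C\eps^n\|\varphi\|$, so the endomorphism $\mathcal M(z)\varphi:=\Pi\mathcal K(z)w$ of $\mathcal N$ is $\O(\eps^n)$. It is holomorphic in $z$.

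The only equation left is the second one in (\ref{syst2}). With Rouch\'e's theorem, this proves the following.

\begin{proposition}\label{exist}
The resonances in $\mathcal D$ are the zeros of $\det(\lambda_0-z-\mathcal M(z))$. Counted with multiplicity, there are $\dim\mathcal N$ such zeros, and they are $\lambda_0+\O(\eps^n)$.
\end{proposition}

For a resonance $\rho$, we choose a normalized $\varphi$ with $\mathcal M(\rho)\varphi=(\lambda_0-\rho)\varphi$, taking $\varphi=u_0$ if $\lambda_0$ is simple. By (\ref{poinc}), (\ref{G}) and (\ref{syst2}), the corresponding resonant state $u$ satisfies $u=\varphi+o(1)$ in $L^2$ of any bounded part of $\Omega$. Its trace on $\Gamma_L$ is $h$.

\section{Representation in the exterior domain}\label{sext}

By (\ref{syst2}), we have in $\bE$
$$
u=\int_{\Gamma_L}K_\rho(\cdot,\xi)h(\xi)\,d\xi,\qquad K_z:=\chi\mathcal P_z+R_\bE(z)k_z .
$$
The function $K_z$ is the outgoing Poisson kernel of $\bE$. For real $\lambda\in\mathcal D$ we define a vector $F_\lambda(\xi)$ as follows. In case (E1), it is the element of $L^2(\mathbb S^{n-1})$ such that
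$$
K_\lambda(x,\xi)=\lambda^{-1/4}|x|^{\frac{1-n}2}e^{i\sqrt\lambda|x|}\big(F_\lambda(\xi)(x/|x|)+o(1)\big),\qquad|x|\to\infty .
$$
In case (E2), it is the finite sequence
$$
F_\lambda(\xi)=\Big((\lambda-k^2\pi^2/4)^{1/4}\sin\tfrac{k\pi(\xi_2+1)}2\Big)_{1\le k<2\sqrt\lambda/\pi}.
$$
In both cases $F$ is smooth in $(\lambda,\xi)$, and $\sigma=\|F_{\lambda_0}(M_L)\|^2$. In case (E2), $\sigma$ is the sum that appears in Remark \ref{remMN}, which is positive.

Fix a large $R$. Let $\Omega_R$ be the part of $\Omega$ where $|x|<R$ in case (E1), or $x_1<R$ in case (E2). The flux of a function $f$ is $\im\int\overline f\,\partial_{\rm out}f$, where the integral is over $\Omega\cap\partial\Omega_R$. For real $\lambda$, the flux of $\int K_\lambda h$ does not depend on $R$, and equals $\|\int F_\lambda h\|^2$.

By Green's formula, the flux of $u$ is $-\im\rho\,\|u\|^2_{L^2(\Omega_R)}$. Replacing $K_\rho$ by $K_{\re\rho}$ changes it by $\O(|\im\rho|\,\|h\|_{L^1}^2)=o(|\im\rho|)$. Therefore
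\be\label{flux}
\im\rho=-(1+o(1))\,\Big\|\int_{\Gamma_L}F_{\re\rho}(\xi)h(\xi)\,d\xi\Big\|^2 .
\ee

\begin{lemma}\label{indep}
In case {\rm(E1)}, the derivatives $\partial_\xi^\beta F_{\lambda_0}(M_L)$, $\beta\in\mathbb N^{n-1}$, are linearly independent. In particular, $\sigma>0$.
\end{lemma}

\begin{proof}
Suppose that a finite sum $\sum c_\beta\partial^\beta_\xi F_{\lambda_0}(M_L)$ is zero. The outgoing solution $\sum c_\beta\partial_\xi^\beta K_{\lambda_0}(\cdot,M_L)$ then has zero far field. It vanishes near infinity by Rellich's theorem, and hence in the connected set $\bE$ by analyticity. But its boundary value, in the sense of distributions, is $\sum c_\beta\partial_\xi^\beta\delta_\xi|_{\xi=M_L}$. So all the $c_\beta$ vanish.
\end{proof}

\begin{proposition}\label{width}
Assume that, along a sequence $\eps\to0$ and for some $\theta=\theta(\eps)>0$, we have $\theta^{-1}h(\eps X)\to f$ in $L^2(\partial H_L)$, where $h$ is extended by $0$. Then
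$$
\im\rho=-\Big(\sigma\Big|\int f\Big|^2+o(1)\Big)\eps^{2n-2}\theta^2 .
$$
In case {\rm(E1)}, if $\int X^\beta f\neq0$ for some $|\beta|\le k$, then $|\im\rho|\ge c\,\eps^{2n-2+2k}\theta^2$.
\end{proposition}

\begin{proof}
The first assertion follows from (\ref{flux}) and the continuity of $F$. For the second, we expand $F_{\re\rho}$ to order $k$ at $M_L$. The independence in Lemma \ref{indep}, for $|\beta|\le k$, is uniform for $\lambda$ near $\lambda_0$. Hence
$$
\Big\|\int F_{\re\rho}h\Big\|\ge c\max_{|\beta|\le k}\Big|\int\xi^\beta h\,d\xi\Big|-C\eps^{k+1}\|h\|_{L^1}\ge c'\eps^{n-1+k}\theta .\qedhere
$$
\end{proof}

\section{Representation at the apertures}

Set $T=L/\eps$. We fix $t_0$ so large that the sections $s=\eps t$, for $t_0-1\le t\le T-t_0+1$, lie strictly between the apertures, and that $[t_0-1,\infty)\times\overline{D(j)}$ does not meet $\overline{H_j}$. In this section, $\alpha_k$ and $\psi_k$ are taken at $s=j$.

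Let $\mathcal V_j$ be the space of functions in $H^1_{\rm loc}(\overline{\omega_j})$ that vanish on $\partial\omega_j$ and have finite Dirichlet integral. The Poincar\'e inequality, on large half-spheres of $H_j$ and on the sections of the cylinder, shows that they can be cut off at infinity. So $C_0^\infty(\omega_j)$ is dense in the Hilbert space $\mathcal V_j$, and $\mathcal V_j$ contains no non-zero harmonic function. The same is true with $H_j$ in place of $\omega_j$.

Let $\mathcal H_j$ be the space of harmonic functions in $\omega_j$ that vanish on $\partial\omega_j$ and have, for each $t\ge t_0$, a finite Dirichlet integral $\mathcal E(t)$ on $\omega_j\setminus([t,\infty)\times D(j))$. For $t\ge t_0$, such a function is a series in the modes $e^{\pm\alpha_kt}\psi_k$. We call \emph{growing part} the sum of the terms with a plus sign.

\begin{lemma}\label{junction}
{\rm(i)} There is a unique $\Psi_{j,k}\in\mathcal H_j$ whose growing part is $(2\alpha_k)^{-1/2}e^{\alpha_kt}\psi_k$. The function $\Psi_j=\Psi_{j,1}$ is positive.

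{\rm(ii)} An element of $\mathcal H_j$ with $\mathcal E(t)=\O(e^{2\mu t})$ is a combination of the $\Psi_{j,k}$ with $\alpha_k\le\mu$. A non-zero element of $\mathcal H_j$ has a non-zero trace on $\Sigma_j$.

{\rm(iii)} For any polynomial $p$ on $\partial H_0$, there is a unique $W_p\in\mathcal V_0$ such that $-\Delta W_p=p\,\delta_{\Sigma_0}$. In the cylinder, for $t\ge t_0$,
\be\label{bk}
W_p=\sum_kb_k(2\alpha_k)^{-1/2}e^{-\alpha_kt}\psi_k,\qquad b_k=\int_{\Sigma_0}p\,\Psi_{0,k}.
\ee
If $p\ne0$, some $b_k$ is non-zero.
\end{lemma}

\begin{proof}
(i) Cut off the growing mode near $t=t_0$, and correct it by an element of $\mathcal V_j$, using Riesz's theorem. An element of $\mathcal H_j$ with no growing part belongs to $\mathcal V_j$, so it is zero. This gives uniqueness. By Hopf's lemma for $\psi_1$, the function $\Psi_j$ is positive far out in the cylinder. Its negative part therefore belongs to $\mathcal V_j$, and we see that it vanishes by using it as a test function. The strong maximum principle then gives $\Psi_j>0$.

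(ii) The bound excludes the growing modes with $\alpha_k>\mu$, and the first claim follows from the uniqueness in (i). If the trace on $\Sigma_j$ is zero, the function vanishes in $H_j$, and then in $\omega_j$ by analyticity.

(iii) Existence and uniqueness follow from Riesz's theorem, and $W_p$ has no growing mode. Green's formula for $W_p$ and $\Psi_{0,k}$, on the part of $\omega_0$ before a section, gives the value of $b_k$. If all the $b_k$ vanish, then $W_p=0$ in $\omega_0\setminus\overline{H_0}$ by analyticity, and so on $\Sigma_0$. Then $\|\nabla W_p\|^2=\int_{\Sigma_0}p\,\overline{W_p}=0$, and $p=0$.
\end{proof}

On any fixed ball, the rescaled domain $(Q-M_j)/\eps$ and its aperture are the images of $\omega_j$ and $\Sigma_j$ under a diffeomorphism that tends to the identity in $C^\infty$. To construct it, use the coordinates of the tube, straighten the sections with $\Phi_s$, and flatten the wall by a $y$-dependent shift in $t$. Limits at the junctions are understood through these maps.

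By elliptic regularity and compactness of the trace, our rescaled solutions with locally bounded Dirichlet integral have subsequences that converge weakly in $H^1_{\rm loc}$, strongly in $L^2(\Sigma_j)$, and locally in $C^\infty$ up to the boundary in $[t_0,\infty)\times\overline{D(j)}$. Below, ``converges'' means all three.

Let $z\in\mathcal D$ and $\varphi\in\mathcal N$ depend on $\eps$. Assume that, along a sequence $\eps\to0$, there are $q=q(\eps)>0$ and a polynomial $p$ such that
\be\label{qp}
q^{-1}\partial_\nu\varphi(\eps X)\to p(X)\quad\text{locally uniformly on }\partial H_0 .
\ee
For a simple eigenvalue, this holds with $q=\eps^{m-1}$. On the rescaled domain $Q/\eps$, we set
$$
W=(\eps q)^{-1}w_0(\eps\,\cdot).
$$
By (\ref{G}) and (\ref{approx}), its Dirichlet integral is bounded, and $(-\Delta-\eps^2z)W$ is a single layer on the inner aperture whose density tends to $p$ in $L^2$. Every limit point thus lies in $\mathcal V_0$ and solves the equation of Lemma \ref{junction}(iii). Therefore
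\be\label{entrance}
W\ \text{converges to}\ W_p\ \text{at the junction}\ j=0 .
\ee

\section{Representation in the thin tube}\label{stube}

In this section and the next, $z=\rho$ is a resonance and (\ref{qp}) holds. In the neck we use the coordinates $t=s/\eps\in[t_0,T-t_0]$ and $y\in D(\eps t)$. The rescaled metric is $J^2dt^2+dy^2$, with $J=1-\eps\kappa(\eps t)\cdot y$.

Let $Q_t$ be the component of $Q/\eps$ that lies beyond the section $t$; it includes the part situated in the exterior. In $Q_t$ we have $(\Delta+\eps^2\rho)W=0$. We set
$$
I(t)=\int_{Q_t}\big(|\nabla W|^2-\eps^2\re\rho\,|W|^2\big).
$$
The first inequality of (\ref{poinc}) was proved disc by disc, so it also holds in $Q_t$. Hence $I(t)$ is comparable to $\int_{Q_t}|\nabla W|^2$. By the trace inequality, $\|W(t,\cdot)\|^2_{L^2}\le CI(t)$. Green's formula and differentiation give
\begin{align}
I(t)&=-\re\int_{D(\eps t)}\overline W\,\partial_tW\,J^{-1}dy,\label{I1}\\
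-I'(t)&=\int_{D(\eps t)}\big(J^{-2}|\partial_tW|^2+|\nabla_yW|^2-\eps^2\re\rho\,|W|^2\big)J\,dy .\label{I2}
\end{align}
Since $\|\nabla_yW\|\ge\alpha_1\|W\|$ on each section, we deduce
$$
-I'\ge(1-C\eps)\,2\alpha_1\|W\|\,\|\partial_tW\|\ge(2\alpha_1(\eps t)-C'\eps)I .
$$
Set $S_k(s)=\int_0^s\alpha_k$. As $\eps t\le L$ and $I(t_0)=\O(1)$, we obtain
\be\label{SV}
I(t)\le Ce^{-2S_1(\eps t)/\eps}.
\ee

\begin{lemma}\label{compact}
Let $t_\eps\le T-t_0$ tend to $\infty$, and let $N=N(\eps)>0$. Assume that $\limsup N^{-2}I(t_\eps-\tau)\le Ce^{2\mu\tau}$ for each fixed $\tau\ge0$. Then, along a subsequence, one of the following holds.

{\rm(a)} $T-t_\eps\to\infty$, $\eps t_\eps\to s$, and $N^{-1}W(t_\eps+t,y)$ converges locally in $C^\infty$, up to the boundary, to a sum $\sum_{\alpha_k(s)\le\mu}c_ke^{-\alpha_k(s)t}\psi_k(s,y)$.

{\rm(b)} $T-t_\eps$ has a finite limit, and $N^{-1}W$ converges at the junction $j=L$ to a sum $\sum_{\alpha_k(L)\le\mu}c_k\Psi_{L,k}$.

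If $N^2=I(t_\eps)$, the limit is non-zero. In case {\rm(b)}, $(\eps qN)^{-1}h(\eps X)$ tends in $L^2$ to the trace of the limit on $\Sigma_L$.
\end{lemma}

\begin{proof}
The assumption bounds the Dirichlet integrals locally, so a subsequence converges to a harmonic function that vanishes on the boundary. In case (a), the limit is defined on $\R\times D(s)$, and its Dirichlet integral on $\{t>-\tau\}$ is $\O(e^{2\mu\tau})$. Separation of variables gives the stated form. In case (b), we apply Lemma \ref{junction}(ii).

By (\ref{I1}), $N^{-2}I(t_\eps)$ tends to the corresponding integral for the limit. So the limit is non-zero when $N^2=I(t_\eps)$. The last assertion follows from the second estimate in (\ref{approx}).
\end{proof}

We now construct approximate growing solutions. Suppose that $\alpha=\alpha_k(s)$ is simple for every $s$. This holds if $k=1$, or if $n=2$. Then $\alpha$ and $\psi=\psi_k$ can be taken smooth in $s$. We look for
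$$
\Theta_k(t,y)=e^{S_k(s)/\eps}\big(f(s)\psi(s,y)+\eps\widetilde\psi(s,y)\big),\qquad s=\eps t,
$$
with $\widetilde\psi=0$ on $\partial D(s)$. The Laplacian is
$$
J^{-1}\partial_tJ^{-1}\partial_t+J^{-1}\nabla_y\cdot J\nabla_y=(1+2\eps\kappa\cdot y)\partial_t^2+\Delta_y-\eps\kappa\cdot\nabla_y+\O(\eps^2).
$$
The terms of order $\eps^0$ in $\Delta\Theta_k$ cancel. Those of order $\eps$ cancel if
$$
-(\Delta_y+\alpha^2)\widetilde\psi=2\alpha\,\partial_s(f\psi)+\alpha'f\psi+2\alpha^2(\kappa\cdot y)f\psi-f\,\kappa\cdot\nabla_y\psi .
$$
Since $\psi$ is normalized and vanishes on the boundary, $\int\psi\,\partial_s\psi\,dy=0$ and $\int\psi\nabla_y\psi\,dy=0$. The right-hand side is therefore orthogonal to $\psi$ if we take
$$
f(s)=(2\alpha(s))^{-1/2}\exp\Big(-\int_0^s\alpha\int(\kappa\cdot y)\psi^2\,dy\,ds'\Big).
$$
With this choice there is a smooth solution $\widetilde\psi$, and $(\Delta+\eps^2\rho)\Theta_k=\O(\eps^2e^{S_k(\eps t)/\eps})$. Consider the Wronskian
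$$
\mathcal W_k(t)=\int_{D(\eps t)}(W\partial_t\Theta_k-\Theta_k\partial_tW)J^{-1}dy .
$$
Both functions vanish on the lateral boundary. So Green's formula between two sections gives $\mathcal W_k'=\int W\,(\Delta+\eps^2\rho)\Theta_k\,J\,dy$. Using also (\ref{bk}) and (\ref{entrance}), we obtain
\be\label{wr}
|\mathcal W_k'(t)|\le C\eps^2e^{S_k(\eps t)/\eps}I(t)^{1/2},\qquad\mathcal W_k(t)\to b_k\ \text{ for bounded }t .
\ee

\begin{proposition}\label{transm}
Under {\rm(\ref{qp})}, one has
$$
\im\rho=-\big(A|b_1|^2+o(1)\big)\,\eps^{2n}q^2e^{-2S/\eps}.
$$
\end{proposition}

\begin{proof}
By (\ref{SV}), Lemma \ref{compact} applies with $t_\eps=T-t_0$, $N=e^{-S/\eps}$ and $\mu=\alpha_1(L)$. Along a subsequence, $e^{S/\eps}W$ thus converges at the outer junction to a multiple $c_1\Psi_L$.

In the variable $\tau=T-t$, the function $e^{-S/\eps}\Theta_1$ tends to $e^{-B}(2\alpha_1)^{-1/2}e^{-\alpha_1\tau}\psi_1$. Only the growing part of $\Psi_L$ contributes to the limit of the Wronskian, and we find $\mathcal W_1(T-t_0)\to c_1e^{-B}$.

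On the other hand, (\ref{SV}) and (\ref{wr}) give $\mathcal W_1'=\O(\eps^2)$, so $\mathcal W_1(T-t_0)=\mathcal W_1(t_0)+\O(\eps)\to b_1$. Hence $c_1=e^Bb_1$, whatever the subsequence. We conclude by Proposition \ref{width}, with $\theta=\eps qe^{-S/\eps}$.
\end{proof}

\section{Estimates on the decay rate}

We call $\mu:[0,L]\to(0,\infty)$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item It is continuous except for finitely many upward jumps in $(0,L)$, where it is right-continuous.
\item There is $\delta>0$ such that $|\mu(s)-\alpha_k(s)|\ge\delta$ for all $s$ and $k$.
\end{itemize}
Appendix \ref{appB} shows that admissible functions exist, with $\mu(0)$ as large as we wish.

\begin{proposition}\label{slow}
Let $\mu$ be admissible, and assume that $b_k\neq0$ for some $k$ with $\alpha_k(0)<\mu(0)$. Then there is $t_1\ge t_0$ such that, for small $\eps$ in the sequence, $I(t_1)\ge c$ and
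\be\label{slowineq}
-I'(t)\le2\mu(\eps t)I(t)\qquad\text{for }t_1\le t\le T-t_1 .
\ee
\end{proposition}

\begin{proof}
By (\ref{entrance}), (\ref{I1}) and (\ref{I2}), $I$ tends locally in $C^1$ to $I_0(t)=\frac12\sum|b_k|^2e^{-2\alpha_k(0)t}$. As $t\to\infty$, the ratio $-I_0'/(2I_0)$ tends to the smallest $\alpha_k(0)$ with $b_k\ne0$. We fix $t_1$ such that this ratio is less than $\mu(0)$ for all $t\ge t_1$.

Let $t_\eps$ be the supremum of the $t\le T-t_0$ such that the inequality in (\ref{slowineq}) holds on $[t_1,t]$. Then $t_\eps\to\infty$ and $I(t_\eps)>0$. It suffices to show that $T-t_\eps$ is bounded, since we may then increase $t_1$.

Suppose instead that, along a subsequence, $T-t_\eps\to\infty$, $\eps t_\eps\to s$ and $\mu(\eps t_\eps)\to\mu_*$. By right-continuity,
\be\label{stop}
-I'(t_\eps)\ge2\mu(\eps t_\eps)I(t_\eps).
\ee
Since the jumps are upward, for fixed $\tau$ we have $\mu(\eps t)\le\mu_*+o(1)$ on $[t_\eps-\tau,t_\eps]$. Thus $\limsup I(t_\eps-\tau)/I(t_\eps)\le e^{2\mu_*\tau}$.

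Lemma \ref{compact}(a), with $N^2=I(t_\eps)$, gives a non-zero limit made of modes with $\alpha_k(s)\le\mu_*$. By admissibility, these modes satisfy $\alpha_k(s)\le\mu_*-\delta$. Hence, by (\ref{I1}) and (\ref{I2}),
$$
\frac{-I'(t_\eps)}{2I(t_\eps)}\longrightarrow\frac{\sum\alpha_k(s)^2|c_k|^2}{\sum\alpha_k(s)|c_k|^2}\le\mu_*-\delta .
$$
This contradicts (\ref{stop}).
\end{proof}

For $n=2$ the sections are intervals, so $\alpha_k=k\alpha_1$ and $\mu=\frac52\alpha_1$ is admissible. In that case the estimate can be made sharp.

\begin{proposition}\label{two}
Let $n=2$ and $(b_1,b_2)\ne(0,0)$, and let $t_1$ be given by Proposition \ref{slow} for $\mu=\frac52\alpha_1$. Then $I(T-t_1)\ge c\,e^{-4S/\eps}$.
\end{proposition}

\begin{proof}
Set $a_k(t)=e^{-S_k(\eps t)/\eps}\mathcal W_k(t)$ for $k=1,2$, and $Z=|a_1|^2+|a_2|^2$. We claim that
\be\label{ZI}
cI\le Z\le CI\qquad\text{on }[t_1,T-t_1].
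\ee
It is enough to show that, for any choice of points $t_\eps$ in this interval, $Z(t_\eps)/I(t_\eps)$ has a finite non-zero limit along a subsequence.

If $t_\eps$ is bounded, this follows from (\ref{wr}) and $I\to I_0$. If $t_\eps\to\infty$, then (\ref{slowineq}) allows us to apply Lemma \ref{compact} with $N^2=I(t_\eps)$. The limit involves only $k=1,2$, with $(c_1,c_2)\ne(0,0)$. In both cases (a) and (b), the definition of $\mathcal W_k$ shows that $a_k(t_\eps)/N$ tends to a non-zero multiple of $c_k$. This proves (\ref{ZI}).

By (\ref{wr}) and (\ref{ZI}), $a_k'=-k\alpha_1(\eps t)a_k+\O(\eps^2Z^{1/2})$. Therefore
$$
Z'\ge-(4\alpha_1(\eps t)+C\eps^2)Z .
$$
We integrate from $t_1$ to $T-t_1$, and use (\ref{ZI}) at both ends.
\end{proof}

\section{Completion of the proofs}\label{send}

\begin{proof}[Proof of Theorem \ref{th1}]
Apply Proposition \ref{transm} with $\varphi=u_0$ and $q=\eps^{m-1}$. If $m=1$, or if $n=2$ and $m$ is odd, then $p$ does not change sign. Since $\Psi_0>0$, we then have $b_1\ne0$.
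\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The linear form $l(\varphi)=\partial_\nu\varphi(M_0)$ on $\mathcal N$ has norm $\sqrt\Lambda$. For $\varphi,\varphi'\in\mathcal N$, Green's formula gives
$$
\langle\mathcal M(z)\varphi,\varphi'\rangle=\int_\cC(\Delta+z)(\chi w)\,\overline{\varphi'}=\int_{\Gamma_0}w\,\partial_\nu\overline{\varphi'}+(z-\lambda_0)\int_\cC\chi w\,\overline{\varphi'} .
$$
For $z-\lambda_0=\O(\eps^n)$, the last term is $o(\eps^n)$. We compute the other one by (\ref{approx}) and (\ref{entrance}), with $q=1$ and the constant polynomial $p=l(\varphi)$. Uniformly for such $z$, we find
$$
\eps^{-n}\mathcal M(z)\to c_0\,l^*l,\qquad c_0=\int_{\Sigma_0}W_1=\|\nabla W_1\|^2>0,
$$
where $W_1$ is the function $W_p$ for $p=1$.

By Proposition \ref{exist} and Hurwitz's theorem, $\eps^{-n}(\lambda_0-\rho)$ tends to $c_0\Lambda$ for exactly one resonance, and to $0$ for the others. Taking the scalar product of $\mathcal M(\rho)\varphi=(\lambda_0-\rho)\varphi$ with $\varphi$, we see that $|l(\varphi)|^2$ tends to $\Lambda$ for the first one, and to $0$ for the others. It remains to apply Proposition \ref{transm} with $q=1$, along subsequences where $\varphi$ converges.
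\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
If the theorem is false, there is a sequence $\eps\to0$, with resonances $\rho\in\mathcal D$, such that $\eps\ln|\im\rho|\to-\infty$ (with $\ln0=-\infty$).

The space $\mathcal N$ is finite-dimensional, and $\partial_\nu\varphi$ vanishes to infinite order at $M_0$ only for $\varphi=0$. So there is $m_*$ such that the Taylor polynomial of degree $m_*-1$ of $\partial_\nu\varphi$ at $M_0$ has norm at least $c\|\varphi\|$, for all $\varphi\in\mathcal N$. Let $q$ be the norm of this polynomial after the substitution $\xi=\eps X$. Then $q\ge c\,\eps^{m_*-1}$, while the Taylor remainder is $\O(\eps^{m_*})=o(q)$. Hence (\ref{qp}) holds along a subsequence, with $p\ne0$.

By Lemma \ref{junction}(iii), some $b_k$ is non-zero. We choose an admissible $\mu$ with $\mu(0)>\alpha_k(0)$. Proposition \ref{slow} gives
$$
N^2:=I(T-t_1)\ge c\,\exp\Big(-\frac2\eps\int_0^L\mu\Big),
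$$
and it allows us to apply Lemma \ref{compact}(b) with $t_\eps=T-t_1$.

The limit is a non-zero element of $\mathcal H_L$. By Lemma \ref{junction}(ii), its trace on the bounded set $\Sigma_L$ is non-zero, and so it has a non-zero moment of some order $k'$. Proposition \ref{width} then yields $|\im\rho|\ge c\,\eps^{2n+2k'}q^2N^2$ along a subsequence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Theorem \ref{th1} gives the upper bound, and also the lower bound when $m$ is odd.

Let $m$ be even, and take $q=\eps^{m-1}$. Then $p$ is strictly monotone, so $(b_1,b_2)\neq(0,0)$ by Lemma \ref{plane}(i). Proposition \ref{two} gives $N^2:=I(T-t_1)\ge c\,e^{-4S/\eps}$.

From any sequence $\eps\to0$, Lemma \ref{compact}(b) extracts a subsequence along which $W/N$ converges to a non-zero combination of $\Psi_{L,1}$ and $\Psi_{L,2}$. By Lemma \ref{plane}(ii), this combination has a non-zero moment of order at most $1$ on $\Sigma_L$. Proposition \ref{width}, with $\theta=\eps^mN$, gives $|\im\rho|\ge c\,\eps^{2m+4}e^{-4S/\eps}$ along the subsequence. The lower bound follows.

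In the symmetric case, all our operators commute with the reflection, so $W$ and $h$ are odd. On each section we then have $\|\partial_yW\|\ge2\alpha_1\|W\|$, and the proof of (\ref{SV}) gives $I(T-t_0)\le Ce^{-4S/\eps}$. By the trace inequality and (\ref{approx}), $\|h\|_{L^1}\le C\eps^{m+1}e^{-2S/\eps}$. Since $\int h=0$, we have $\|\int F_{\re\rho}h\|\le C\eps\|h\|_{L^1}$, and (\ref{flux}) gives the result.
\end{proof}

We finally justify Remark \ref{remopt}. A simple eigenvalue with an odd eigenfunction exists, for instance, when $\cC$ is a non-circular ellipse close to a disc and $\gamma$ lies on one of its axes.

In case (E2), take a symmetric resonator with $u_0$ odd and $\pi^2/4<\lambda_0<\pi^2$. Then $F_\lambda$ is even and $h$ is odd, so $\im\rho=0$ by (\ref{flux}).

For $n\ge3$, take a resonator that is invariant under the rotations about its axis, with a round neck of constant section. Our construction can be restricted to the functions of any given angular momentum. In (\ref{SV}), $\alpha_1^2$ is then replaced by the lowest eigenvalue of the section among such functions, and this eigenvalue tends to infinity with the angular momentum.

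\appendix

\section{}\label{appA}

Here $n=2$. We use a complex coordinate $X$ in which $H_j=\{\im X>0\}$, so that $\Sigma_j$ is a real interval.

\begin{lemma}\label{plane}
{\rm(i)} If $p$ is real and strictly monotone on $\Sigma_j$, then $\int_{\Sigma_j}p\,\Psi_{j,1}$ and $\int_{\Sigma_j}p\,\Psi_{j,2}$ are not both zero.

{\rm(ii)} If $Y$ is a combination of $\Psi_{j,1}$ and $\Psi_{j,2}$ with $\int_{\Sigma_j}Y=\int_{\Sigma_j}XY=0$, then $Y=0$.
\end{lemma}

\begin{proof}
Let $X=f(\zeta)$ map $\{\im\zeta>0\}$ conformally onto $\omega_j$, sending $0$ to the end of the strip and $\infty$ to the point at infinity of $H_j$. By the Schwarz--Christoffel formula,
$$
f'(\zeta)=c\,(\zeta-\zeta_+)^\beta(\zeta-\zeta_-)^{1-\beta}\zeta^{-1},\qquad\zeta_-<0<\zeta_+,\quad0<\beta<1,\quad c>0 .
$$
In the strip, $|\zeta|$ is comparable to $e^{-\alpha_1t}$. At infinity in $H_j$, we have $\zeta\sim X/c$. By Lemma \ref{junction}(ii), the functions $Y_1=-\im\zeta^{-1}>0$ and $Y_2=\im\zeta^{-2}$ therefore form a basis of the span of $\Psi_{j,1}$ and $\Psi_{j,2}$.

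In $H_j$, each $Y_k$ is bounded, so it is the Poisson integral of its trace. Hence
\be\label{poisson}
Y_k(iR)=\frac1{\pi R}\int_{\Sigma_j}Y_k+\O(R^{-2}),\qquad R\to+\infty .
\ee
Since $Y_2=\O(|X|^{-2})$, this gives $\int_{\Sigma_j}Y_2=0$.

The zero set of $Y_2$ in $\omega_j$ is the curve $\tau\mapsto f(i\tau)$, $\tau>0$. On it, $\arg f'$ lies between $-(1-\beta)\pi/2$ and $\beta\pi/2$, so that $\frac d{d\tau}\im f(i\tau)=\re f'(i\tau)>0$. Thus $Y_2$ has at most one zero on $\Sigma_j$. Having mean zero, it has exactly one, say $X_*$, and it changes sign there. For strictly monotone $p$, we deduce
$$
\int_{\Sigma_j}p\,Y_2=\int_{\Sigma_j}(p-p(X_*))Y_2\ne0,
$$
which proves (i). For (ii), write $Y=c_1Y_1+c_2Y_2$. The first condition gives $c_1=0$. The second gives $c_2=0$, by the last formula with $p=X$.
\end{proof}

For a perpendicular neck with $D(j)=(-1,1)$, we have
$$
f(\zeta)=\tfrac2\pi\big(\sqrt{\zeta^2-1}+\arcsin\zeta^{-1}\big).
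$$
As $\tau\to0_+$, the point $f(i\tau)$ lies on the axis of the strip, at depth $t=\frac2\pi(\ln\frac2\tau-1)+o(1)$. There $Y_1=1/\tau\sim\frac e2e^{\pi t/2}$. Since $2\alpha_1=\pi$, it follows that $\Psi_j=\frac2{e\sqrt\pi}Y_1$.

As $\zeta\sim\pi X/2$ at infinity, (\ref{poisson}) gives $\int_{\Sigma_j}Y_1=2$. Hence $\int_{\Sigma_j}\Psi_j=4/(e\sqrt\pi)$. With $B=0$ and $S=\pi L/2$, Theorem \ref{th1} becomes the formula of Remark \ref{remMN}.

\section{}\label{appB}

Given $k$, we construct an admissible function with $\mu(0)>\alpha_k(0)$. Applying the min-max principle after the change of variables $\Phi_{s'}\circ\Phi_s^{-1}$, we find $C_1>0$ such that
$$
|\ln\alpha_i(s)-\ln\alpha_i(s')|\le C_1|s-s'|\qquad\text{for all }i,s,s' .
$$
Set $\eta(s)=\alpha_k(0)e^{2C_1s}$. Each ratio $\alpha_i/\eta$ is continuous and strictly decreasing. Therefore
$$
i(s):=\#\{i\,;\ \alpha_i(s)\le\eta(s)\}
$$
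is a bounded, non-decreasing, right-continuous step function, and $i(0)\ge k$.

If $i(s)=i$ on $[s',s'')$, then $\alpha_i\le\eta<\alpha_{i+1}$ on this interval, and $\alpha_i<\eta\le\alpha_{i+1}$ at $s''$. So $\alpha_{i+1}-\alpha_i$ has a positive minimum on $[s',s'']$. The function $\mu=\frac12(\alpha_{i(s)}+\alpha_{i(s)+1})$ on $[0,L)$, extended by continuity at $L$, has the required properties.

\end{document}
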